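# WSRPT is 1.591-competitive for Weighted Completion Time Scheduling on Parallel Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Weighted shortest remaining processing time first* (WSRPT) is the natural online rule for minimizing the total weighted completion time of preemptive jobs that arrive over time. For a single machine, Jamalabadi and Schwiegelshohn obtain the competitive ratio 1.2259. For parallel identical machines, we are not aware of any bound below 2 for WSRPT, and the smallest explicit bound for any online algorithm is 1.791.

We prove that WSRPT is $(1+\frac{1}{1+\ln 2})$-competitive, and hence 1.591-competitive, on any number of machines. It is 3/2-competitive on two and three machines. The proof extends to the Gittins index policy, which generalizes WSRPT to random processing times. For arbitrary finitely supported distributions, this policy is 1.978-competitive on any number of machines and 3/2-competitive on one machine. The best guarantee in this stochastic online model has been 2 since 2006. Finally, we show that the competitive ratio of WSRPT exceeds 1.28 on two or more machines and 1.3 on many machines.

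**Keywords:** total weighted completion time, parallel machines, preemption, competitive ratio, Gittins index

## 1 Introduction

The *Weighted Shortest Processing Time first* (WSPT) rule orders jobs $J_j$ by the ratio of weight $w_j$ to processing time $p_j$. If all jobs are available at time 0, it minimizes the total weighted completion time $\sum w_jC_j$ on one machine [16]. On $m$ identical machines, it is within the factor $(1+\sqrt2)/2$ of the optimum [7].

We study the online problem $P\,|\,r_j,pmtn\,|\sum w_jC_j$. Job $J_j$ becomes known at its submission time $r_j\ge0$. It may be interrupted and resumed on any machine, but it cannot use two machines at once. WSRPT accounts for completed work by using the remaining processing time in the ratio, and it always runs the $m$ jobs with the largest ratios.

Jamalabadi and Schwiegelshohn [6] analyze WSRPT on one machine by using the nested structure of its schedules. This structure disappears on parallel machines. There is also a new source of loss: WSRPT can leave machines idle while it is behind the optimal schedule, because an interrupted job cannot catch up by using several machines.

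In the *stochastic online* version of the problem, the submission of a job reveals only the distribution of its processing time. The counterpart of the WSRPT ratio is then the Gittins index.

### 1.1 Our Contribution and Techniques

We prove the following upper bounds on the competitive ratio (Theorems 1 and 2).

| Processing times | Algorithm | $m=1$ | $m=2$ | $m=3$ | every $m$ |
|---|---|---|---|---|---|
| known | WSRPT | see [6] | 1.5 | 1.5 | **1.591** |
| stochastic | Gittins | 1.5 | 1.591 | 1.712 | **1.978** |

The analysis has three steps.

1. We charge all waiting in the WSRPT schedule to job submissions. The charge of a job depends on the backlog that it finds.
2. We compare this backlog with the backlog of an optimal schedule. This is the main step. A logarithmic potential handles both the priority gained by partially executed jobs and the capacity lost to idle machines.
3. We bound the resulting charges in the optimal schedule.

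For stochastic jobs, the direct version of the third step yields a ratio that tends to 2 as $m$ grows. We obtain a constant below 2 by also tracking how long each pair of jobs has run simultaneously.

Theorem 3 gives the lower bound 1.28 for WSRPT for every $m\ge2$. Thus the ratio 1.2259 does not extend even to two machines. Our bounds are not tight: the worst ratio of WSRPT over all $m$ lies between 1.3 and 1.591, and its exact value remains open. The proofs do not depend on the results of [6].

### 1.2 Related Work

The offline problem has a polynomial time approximation scheme [1]. For the online problem on parallel machines, Megow and Schulz [10] show that preemptive WSPT is 2-competitive. Correa and Wagner [3] give a randomized algorithm whose ratio is below 2 but tends to 2 with $m$. Sitters [15] gives a deterministic algorithm with ratio $1.791+o(1)$ for $m\to\infty$, which also applies without preemption. For unit weights, WSRPT is the rule SRPT, whose ratio on parallel machines lies between $21/19$ [2] and $5/4$ [15]. Günther et al. [5] show that an almost optimal online algorithm for fixed $m$ can be found by enumeration, but they do not obtain a numerical bound.

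Megow and Vredeveld [11] prove the guarantee 2 for preemptive stochastic online scheduling with a policy based on the Gittins index. We know of no better guarantee for general distributions, even on one machine. Weiss [18] and Scully et al. [14] prove additive bounds for the Gittins policy on parallel machines, for a batch of jobs and for Poisson arrivals, respectively.

We use several known ideas. Decomposing waiting time into pairwise delays is standard [4, 12]. Measuring the optimal schedule by its fractional remaining weight corresponds to the mean busy time relaxation [13]. The stopping problem and the running minimum of the index in Section 3.2 come from Gittins index theory [14, 17].

## 2 WSRPT Algorithm

We number the jobs so that $r_1\le\dots\le r_n$. We assume $p_j>0$ and $w_j>0$, since jobs of weight 0 never delay other jobs in WSRPT. A job is *available* if it has been submitted and is not completed. An available job that does not run is *waiting*.

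Let $p_j(t)$ be the remaining processing time of $J_j$, with $p_j(t)=p_j$ for $t\le r_j$. Let $x_j(t)\in\{0,1\}$ indicate whether $J_j$ runs at time $t$. The *Smith ratio* of an uncompleted job is $s_j(t)=w_j/p_j(t)$, and its initial value is $\rho_j=w_j/p_j$. WSRPT runs the $m$ available jobs with the largest Smith ratios, or all available jobs if there are fewer than $m$. Ties are broken arbitrarily.

A star marks quantities of the optimal schedule. We write $[A]$ for the indicator of a statement $A$, and $z^+=\max\{z,0\}$.

For every nonnegative nondecreasing function $a$, the choice made by WSRPT gives

$$\sum_j a(s_j(t))\,x_j^*(t)\le\sum_j a(s_j(t))\,x_j(t), \tag{1}$$

where both sums range over the jobs available in the WSRPT schedule at time $t$.

We split the objective into three parts:

$$R=\sum_j w_jr_j,\qquad L=\sum_j w_jp_j,\qquad D=\sum_j w_j(C_j-r_j-p_j).$$

The WSRPT schedule costs $R+L+D$, and the optimal schedule costs $R+L+D^*$. It therefore suffices to bound the weighted waiting time $D$. For $\rho>0$, we define the *backlog* found by $J_j$ as

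$$A_j(\rho)=\sum_{i<j}\min\{w_i,\ \rho\,p_i(r_j)\}.$$

**Lemma 1.** *The WSRPT schedule satisfies $mD\le\sum_j p_jA_j(\rho_j)$.*

*Proof.* For $i<j$ and $t\ge r_j$, let
$$K_{ij}(t)=\min\{w_ip_j(t),\ w_jp_i(t)\}.$$
This function is nonnegative and nonincreasing. If $J_i$ runs while $J_j$ waits, then $s_i(t)\ge s_j(t)$. Hence $K_{ij}(t)=w_jp_i(t)$, which decreases at rate $w_j$. Symmetrically, $K_{ij}$ decreases at rate $w_i$ if $J_j$ runs while $J_i$ waits.

Whenever a job waits, exactly $m$ other jobs run. Therefore,
$$mD\le\sum_{i<j}K_{ij}(r_j)=\sum_jp_jA_j(\rho_j).\qquad\square$$

## 3 Analysis

Both parts of the analysis use the same two functions. We fix a parameter $\varepsilon\in[\frac12,1]$ and set
$$h_0=e^{1-1/\varepsilon},\qquad \kappa=\varepsilon/h_0=\varepsilon e^{1/\varepsilon-1}.$$
The value $\kappa$ decreases with $\varepsilon$, so $1\le\kappa\le e/2<1+\varepsilon$. We define

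$$\ell(h)=\begin{cases}\kappa h&0\le h\le h_0,\\ 1+\varepsilon\ln h&h_0\le h\le1,\\ 1&h\ge1,\end{cases}\qquad\qquad a(h)=(\ell(h)-\varepsilon)^+.$$

Both functions are continuous and nondecreasing. They satisfy

$$\min\{h,1\}\le\ell(h)\le\kappa\min\{h,1\}, \tag{2}$$

$$\ell(h)-h\ell'(h)=a(h)+\varepsilon[h>1]\quad\text{for }h\ne1, \tag{3}$$

$$a(h)\le\varepsilon\min\{h,1\}. \tag{4}$$

Inequality (2) holds because $\ell$ is concave with $\ell(0)=0$, $\ell'(0)=\kappa$ and $\ell(1)=1$. Equation (3) follows by differentiating each piece and using $\ell(h_0)=\varepsilon$. For (4), it suffices to consider $h_0\le h\le1$. There we have $a(h)=1-\varepsilon+\varepsilon\ln h\le1-2\varepsilon+\varepsilon h\le\varepsilon h$.

### 3.1 Known Processing Times

The key lemma compares the backlogs of the two schedules.

**Lemma 2.** *For every job $J_j$ and every $\rho>0$,*
$$A_j(\rho)\le\varepsilon\rho\,m\,r_j+\kappa\sum_{i<j}\min\{\rho_i,\rho\}\,p_i^*(r_j).$$

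*Proof.* Dividing all weights by $\rho$ changes neither schedule, so we assume $\rho=1$. Let
$$u_i(t)=\min\{w_i,p_i\}-\min\{w_i,p_i(t)\}.$$
This is the time for which WSRPT has run $J_i$ with a Smith ratio above 1. We give $J_i$ the potential

$$\Phi_i(t)=p_i(t)\,\ell(s_i(t))-p_i^*(t)\,\ell(\rho_i)+\varepsilon\,u_i(t)\,\frac{p_i^*(t)}{p_i},$$

where the first term is 0 once WSRPT has completed $J_i$. The potential is absolutely continuous and vanishes for $t\le r_i$. Its derivative is the sum of one contribution from each schedule.

*WSRPT runs $J_i$.* By (3), the first term decreases at rate $a(s_i)+\varepsilon[s_i>1]$. The growth of $u_i$ increases the third term at rate at most $\varepsilon[s_i>1]$. The contribution is therefore at most $-a(s_i(t))$.

*The optimal schedule runs $J_i$.* The contribution is $\ell(\rho_i)-\varepsilon u_i(t)/p_i$. There are two cases.

- If $J_i$ is available in the WSRPT schedule, then $\rho_i\le s_i(t)$. The contribution is at most $\varepsilon+a(s_i(t))$.
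- Otherwise WSRPT has completed $J_i$, and $u_i(t)/p_i=\min\{\rho_i,1\}$. By (4), the contribution is at most $\varepsilon$.

We sum over all jobs. By (1), the terms containing $a$ have a nonpositive sum. Hence $\sum_i\Phi_i$ grows at rate at most $\varepsilon m$. Since $\Phi_i(r_j)=0$ for $i\ge j$, we obtain
$$\sum_{i<j}\Phi_i(r_j)\le\varepsilon mr_j.$$
Finally, (2) gives $\Phi_i(t)\ge\min\{w_i,p_i(t)\}-\kappa\min\{\rho_i,1\}\,p_i^*(t)$. $\square$

Lemmas 1 and 2 yield

$$D\le\varepsilon R+\kappa Z,\qquad\text{where}\quad Z=\frac1m\sum_{i<j}\min\{\rho_i,\rho_j\}\,p_i^*(r_j)\,p_j. \tag{5}$$

The quantity $Z$ does not depend on the WSRPT schedule.

**Lemma 3.** *We have $Z\le D^*+\frac{m-1}{2m}L$.*

*Proof.* For $i<j$, differentiating $p_i^*(t)p_j^*(t)$ gives
$$p_i^*(r_j)\,p_j=\int_{r_j}^\infty\big(p_i^*(t)x_j^*(t)+p_j^*(t)x_i^*(t)\big)\,dt.$$
We bound $\min\{\rho_i,\rho_j\}$ by $\rho_i$ in the first term and by $\rho_j$ in the second. Since $\sum_{j\ne i}x_j^*\le m-x_i^*$, summing over all pairs gives
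$$mZ\le\sum_i\int_{r_i}^\infty\rho_i\,p_i^*(t)\,(m-x_i^*(t))\,dt.$$
While $J_i$ waits, the integrand is at most $mw_i$. The times at which $J_i$ runs contribute exactly $(m-1)\rho_ip_i^2/2=(m-1)w_ip_i/2$. $\square$

It remains to choose $\varepsilon$.

**Theorem 1.** *On $m\ge2$ identical machines, WSRPT has competitive ratio at most*
$$1+\max\left\{\frac12,\ \frac1{1+\ln\frac{2m}{m-1}}\right\}<1+\frac1{1+\ln2}<1.591.$$
*In particular, it is $3/2$-competitive on two and three machines.*

*Proof.* Let $\varepsilon$ be the maximum in the statement. Then $e^{1/\varepsilon-1}\le\frac{2m}{m-1}$, that is, $\kappa\frac{m-1}{2m}\le\varepsilon$. By (5) and Lemma 3, we have $D\le\varepsilon R+\varepsilon L+\kappa D^*$. Since $\kappa<1+\varepsilon$, it follows that
$$R+L+D\le(1+\varepsilon)(R+L+D^*).$$
For $m\le3$, we have $\frac{2m}{m-1}\ge3>e$ and thus $\varepsilon=\frac12$. $\square$

### 3.2 Stochastic Processing Times

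We now use the stochastic online model of [11]. The processing times $P_j$ are independent positive random variables with finite supports. Submission times, weights and distributions are arbitrary and fixed in advance. An online policy learns $w_j$ and the distribution of $P_j$ at time $r_j$, and it learns $P_j$ when $J_j$ completes.

We compare its expected cost with that of an arbitrary *reference policy*, marked by a star. The reference policy knows all submission times, weights and distributions from the start, but it also learns $P_j$ only upon completion. We may assume that it is deterministic. Both policies run on the same realization of the processing times. From now on,
$$L=\sum_jw_j\,\mathbb E[P_j],\qquad D=\sum_jw_j\,\mathbb E[C_j-r_j-P_j].$$

Let $y_j(t)$ be the processing that $J_j$ has received by time $t$. We repeatedly use the following property of either policy.

**(N)** The history of the policy up to time $t$ determines which jobs it runs at $t$. Given this history, the processing times of its uncompleted jobs are independent, and $P_j$ has its original distribution conditioned on $P_j>y_j(t)$.

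Consider one job and omit its index. Let $F(y)=\Pr[P>y]$, and let $\mathbb E_y$ denote expectation conditioned on $P>y$. For $F(y)>0$, the *Gittins index* is

$$h(y)=\max_{z>y}\ \frac{w\,(F(y)-F(z))}{\int_y^zF(u)\,du}.$$

The maximum is attained at a support point of $P$. The function $h$ is right-continuous and strictly increasing on every interval without a support point. For deterministic $P$, it is the Smith ratio.

The *Gittins policy* is WSRPT with $s_j(t)=h_j(y_j(t))$, so it satisfies (1). It changes its selection only when a job is submitted or a running job reaches a support point. These moments divide the schedule into a bounded number of *phases*.

We define the running minima $g_y(u)=\min_{y\le z\le u}h(z)$ and $g=g_0$. We also define

$$G(\rho,y)=\min_{z\ge y}\ \mathbb E_y\Big[\rho\,(\min\{P,z\}-y)+w\,[P>z]\Big].$$

This is the least expected cost if processing costs $\rho$ per unit and abandoning the job costs $w$. It replaces the expression $\min\{w,\rho\,p(t)\}$. It is concave in $\rho$, vanishes at $\rho=0$, and is at most $w$. For a completed job, we set $G=0$.

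The next identities are known in Gittins index theory [14, 17]. We include a proof for completeness.

**Lemma 4.** *For $\rho>0$ and $F(y)>0$,*

$$G(\rho,y)=\rho\;\mathbb E_y\!\int_y^P[h(u)>\rho]\,du, \tag{6}$$

$$G(\rho,y)=\mathbb E_y\!\int_y^P\min\{\rho,g_y(u)\}\,du, \tag{7}$$

$$w=\mathbb E_y\!\int_y^Pg_y(u)\,du. \tag{8}$$

*Proof.* Let $f(z)=\rho\int_0^zF+wF(z)$ and $M(y)=\min_{z\ge y}f(z)$. Then $F(y)G(\rho,y)=M(y)-\rho\int_0^yF$. Moreover, $M(y)=f(y)$ holds if and only if $h(y)\le\rho$.

The function $f$ has slope $\rho F$ between support points and jumps down at them. Hence $M$ is continuous and piecewise linear with slope $\rho F\cdot[h\le\rho]$. Thus $FG$ has slope $-\rho F\cdot[h>\rho]$ in $y$, and it tends to 0 at the largest support point. This gives (6).

The minimum defining $G$ is attained at the first $z\ge y$ with $h(z)\le\rho$, or at the largest support point if there is no such $z$. As a function of $\rho$, $G$ is a minimum of finitely many affine functions. Its derivative is therefore almost everywhere
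$$\mathbb E_y[\min\{P,z\}-y]=\mathbb E_y\int_y^P[g_y(u)>\rho]\,du.$$
Integration over $\rho$ gives (7). For $\rho\ge h(y)$, we have $G(\rho,y)=w$ and $g_y\le\rho$, which gives (8). $\square$

The backlog found by $J_j$ is now the deterministic function
$$A_j(\rho)=\sum_{i<j}\mathbb E\,G_i(\rho,y_i(r_j)).$$
The next three lemmas correspond to Lemmas 1, 2 and 3.

**Lemma 5.** *The Gittins policy satisfies $mD\le\sum_j\mathbb E\int_0^{P_j}A_j(g_j(u))\,du$.*

*Proof.* Fix $i<j$. If $J_i$ and $J_j$ are uncompleted and have received processing $y$ and $y'$, let

$$K(y,y')=\mathbb E\left[\int_y^{P_i}\!\!\int_{y'}^{P_j}\min\{g_{i,y}(u),g_{j,y'}(u')\}\,du'\,du\ \Big|\ P_i>y,\ P_j>y'\right].$$

Let $K=0$ once either job is completed. By (7),
$$K(y,y')=\mathbb E_{y'}\int_{y'}^{P_j}G_i(g_{j,y'}(u'),y)\,du'. \tag{9}$$
Substituting (6) gives
$$F_i(y)K(y,y')=\int_y^\infty F_i(u)\left(\mathbb E_{y'}\int_{y'}^{P_j}g_{j,y'}(u')\,[g_{j,y'}(u')<h_i(u)]\,du'\right)du.$$
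The term in parentheses is nonnegative. By (8), it equals $w_j$ whenever $h_i(u)>h_j(y')$. The symmetric formula holds as well. In particular, $F_i(y)F_j(y')K(y,y')$ is nonincreasing in both arguments.

Consider a phase that starts at or after $r_j$ with both jobs uncompleted. Its length $\tau$ and its running jobs are determined at its start. If it moves $(y,y')$ to $(z,z')$, the expected value of $K$ at its end is
$$\frac{F_i(z)F_j(z')}{F_i(y)F_j(y')}\,K(z,z')\le K(y,y').$$
If $J_i$ runs while $J_j$ waits, then $F_i=F_i(y)$ and $h_i>h_j(y')$ on $(y,z)$. The expected decrease of $K$ is then exactly $w_j\tau$. Symmetrically, it is $w_i\tau$ if $J_j$ runs while $J_i$ waits.

We sum over all phases and pairs. As $m$ jobs run whenever a job waits, $mD$ is at most the sum over all pairs of the expected value of $K$ at time $r_j$. Equation (9) with $y'=0$ gives the claim. $\square$

**Lemma 6.** *For every job $J_j$ and every $\rho>0$,*
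$$A_j(\rho)\le\varepsilon\rho\,m\,r_j+\kappa\sum_{i<j}\mathbb E\int_{y_i^*(r_j)}^{P_i}\min\{\rho,g_i(u)\}\,du.$$

*Proof.* We again assume $\rho=1$. All sums range over $i<j$, and we abbreviate $y_i=y_i(r_j)$ and $y_i^*=y_i^*(r_j)$.

Let $b(h)=a(h)+\varepsilon[h>1]$. Let $\nu$ be the measure on $[h_0,1]$ with density $\varepsilon/\sigma^2$ and an additional atom of mass $\varepsilon$ at 1. Direct integration gives
$$\int\sigma\,d\nu(\sigma)=1,\qquad\int\sigma\,[h>\sigma]\,d\nu(\sigma)=b(h),\qquad\int\min\{h,\sigma\}\,d\nu(\sigma)=\ell(h).$$

Concavity gives $\sigma G_i(1,y)\le G_i(\sigma,y)$ for $\sigma\le1$. We integrate this inequality with respect to $\nu$ and apply (6) and (N):
$$\mathbb E\,G_i(1,y_i)\le\mathbb E\int_{y_i}^{P_i}b(h_i)=\mathbb E\int_0^{P_i}\ell(g_i)-\mathbb E\int_0^{y_i}b(h_i).$$
The equality holds because, by (6) and (7), both $\mathbb E\int_0^{P_i}b(h_i)$ and $\mathbb E\int_0^{P_i}\ell(g_i)$ equal $\int G_i(\sigma,0)\,d\nu(\sigma)$.

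On $[y_i^*,P_i)$, we bound $\ell(g_i)$ by (2). On $[0,y_i^*)$, we use $\ell\le\varepsilon+a$ and $\sum_iy_i^*\le mr_j$. It then remains to show

$$\sum_i\mathbb E\int_0^{y_i^*}a(g_i)\le\sum_i\mathbb E\int_0^{y_i}a(h_i)+\varepsilon\sum_i\mathbb E\int_0^{y_i}[h_i>1]. \tag{10}$$

Let $\beta_i=P_i$ if the Gittins policy has completed $J_i$ by time $r_j$. Otherwise let $\beta_i$ be the smallest $u$ with $g_i(u)=g_i(y_i)$.

Suppose that the reference policy runs $J_i$ at a time $t<r_j$ with $\beta_i\le y_i^*(t)<P_i$. Then $J_i$ is available to the Gittins policy at time $t$, and
$$g_i(y_i^*(t))\le g_i(\beta_i)=g_i(y_i)\le h_i(y_i(t)).$$
Integrating (1) over $[0,r_j]$ thus accounts for all reference processing beyond $\beta_i$. For every realization, we obtain
$$\sum_i\int_0^{y_i^*}a(g_i)\le\sum_i\int_0^{y_i}a(h_i)+\sum_i\int_0^{\beta_i}a(g_i).$$

By (4), inequality (10) follows if every job satisfies
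$$\mathbb E\int_0^{\beta}\min\{1,g\}\le\mathbb E\int_0^{y}[h>1].$$
By (6) and (7), both sides equal $G(1,0)$ if their upper limits are replaced by $P$. We may therefore compare the remaining parts of the two integrals instead. These parts vanish for a completed job. By (N) and (6), it suffices to prove for an uncompleted job that

$$G(1,y)\le\mathbb E_y\int_\beta^P\min\{1,g\}. \tag{11}$$

If $g(y)\ge1$, then $\min\{1,g\}=\min\{1,g_y\}$ on $[y,P)$. In this case, (11) follows from (7) and $\beta\le y$.

If $g(y)<1$, then $g=g_\beta<1$ on $[\beta,P)$, because $h(\beta)=g(\beta)=g(y)$. The integral $\int_\beta^Pg_\beta$ increases with $P$, so conditioning on $P>y$ instead of $P>\beta$ cannot decrease its expectation. By (8), the right side of (11) is at least $w\ge G(1,y)$. $\square$

The variable $P_j$ is independent of the pair $(P_i,y_i^*(r_j))$ for $i<j$. Hence Lemmas 5 and 6 and equation (8) yield

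$$D\le\varepsilon R+\kappa Z,\qquad\text{where}\quad Z=\frac1m\sum_{i<j}\mathbb E\int_{y_i^*(r_j)}^{P_i}\!\int_0^{P_j}\min\{g_i(u),g_j(u')\}\,du'\,du. \tag{12}$$

The factor $\frac12$ in Lemma 3 has no direct counterpart here, since the expected remaining work of a random job need not decrease while it runs. The second bound of the next lemma still obtains a coefficient of $L$ below 1 for all $m$.

**Lemma 7.** *We have $Z\le D^*+\frac{m-1}{m}L$. Moreover, for every $\delta\in(0,1)$,*
$$Z\le\delta R+(1+\delta)D^*+\left(1-\frac{\delta(1-\delta)}{2(1+\delta)}\right)L.$$

*Proof.* Only the reference policy occurs in this proof, so we write $x_i$ and $y_i$ for $x_i^*(t)$ and $y_i^*(t)$. Let
$$\lambda_i=g_i(y_i),\qquad \hat v_i=\int_{y_i}^{P_i}g_i(u)\,du,\qquad v_i=\mathbb E_{y_i}\hat v_i,\qquad c_{ij}=\mathbb E_{y_i}\int_{y_i}^{P_i}\min\{g_i(u),\lambda_j\}\,du.$$
All four quantities are 0 once $J_i$ is completed. Since $g_i\le g_{i,y_i}$, equation (8) gives $c_{ij}\le v_i\le w_i$.

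Consider the double integral in (12) with the moving lower limits $y_i$ and $y_j$. It eventually reaches 0. By (N), its conditionally expected rate of decrease is $x_jc_{ij}+x_ic_{ji}$. Hence
$$mZ=\sum_i\sum_{j\ne i}\mathbb E\int_{r_i}^\infty x_jc_{ij}\,dt.$$
The times at which $J_i$ waits contribute at most $mD^*$ in total. Thus
$$mZ\le mD^*+Y,\qquad\text{where}\quad Y=\sum_{i<j}\mathbb E\int_0^\infty x_ix_j\,(c_{ij}+c_{ji})\,dt.$$
At most $m-1$ other jobs run together with $J_i$. Therefore, $c_{ij}\le w_i$ gives $Y\le(m-1)L$, which proves the first bound.

For the second bound, let $X_i(\sigma)=\int_0^{P_i}[g_i(u)>\sigma]\,du$ and
$$d_i=\int_0^\infty\mathbb E_{y_i}\big(X_i(\sigma)-(1+\delta)y_i\big)^+\,d\sigma.$$
As $g_i$ is nonincreasing, the same expression with $\delta=0$ equals $v_i$. We apply (N) and integrate over the processing of $J_i$:

$$\Gamma_i:=\mathbb E\int x_iv_i\,dt=\frac12\int_0^\infty\mathbb E\big[X_i(\sigma)^2\big]\,d\sigma,\qquad\mathbb E\int x_id_i\,dt=\frac{\Gamma_i}{1+\delta}. \tag{13}$$

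From $v_i\le w_i$, we get $\Gamma_i\le w_i\mathbb E[P_i]$. Further, $t-y_i$ is the time before $t$ during which $J_i$ has not run. Exchanging the order of integration gives

$$\mathbb E\int x_i\lambda_i\,(t-y_i)\,dt=\mathbb E\int_0^\infty(1-x_i)\,v_i\,dt\le w_i\,\mathbb E[C_i^*-P_i]. \tag{14}$$

Now fix $i<j$. Let $T$ be the time before $t$ during which both jobs have run, and set
$$\mu=\min\{\lambda_i,\lambda_j\},\qquad V=v_i+v_j,\qquad W=w_i+w_j.$$
We have $y_i\le T+(t-y_j)$. Whenever both jobs run, this implies
$$c_{ij}=\int_0^\mu\mathbb E_{y_i}(X_i(\sigma)-y_i)^+\,d\sigma\le d_i+\delta\mu y_i\le d_i+\delta\lambda_j(t-y_j)+\delta\mu T.$$
Put $N_i=d_i+\delta\lambda_i(t-y_i)\ge0$. The sum $c_{ij}+c_{ji}$ is then at most $V$, and it is also at most $N_i+N_j+2\delta\mu T$. Averaging these two bounds with weights $1-V/W$ and $V/W$ gives

$$c_{ij}+c_{ji}\le N_i+N_j+V-\frac{V^2}{W}+\frac{2\delta\,\mu TV}{W}. \tag{15}$$

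To bound the last term, we note that the product $T\hat v_i\hat v_j$ starts and ends at 0. Its derivative is
$$x_ix_j\hat v_i\hat v_j-T(x_i\lambda_i\hat v_j+x_j\lambda_j\hat v_i).$$
By the conditional independence in (N), we may replace $\hat v$ by $v$ when taking expectations. Hence

$$\mathbb E\int x_ix_j\,\mu TV\,dt\le\mathbb E\int T(x_i\lambda_iv_j+x_j\lambda_jv_i)\,dt=\mathbb E\int x_ix_j\,v_iv_j\,dt\le\mathbb E\int x_ix_j\,\frac{V^2}{4}\,dt.$$

In the bound on $Y$, we can therefore replace the last term of (15) by $\delta V^2/(2W)$. Since $V^2/W\ge2V-W$, we have
$$V-\Big(1-\frac\delta2\Big)\frac{V^2}{W}\le\Big(1-\frac\delta2\Big)W-(1-\delta)V.$$
The bound now separates into one term per job. With $\xi_i=N_i+(1-\frac\delta2)w_i-(1-\delta)v_i\ge0$, we obtain
$$Y\le\sum_{i<j}\mathbb E\int x_ix_j(\xi_i+\xi_j)\,dt\le m\sum_i\mathbb E\int x_i\xi_i\,dt.$$
By (13) and (14),
$$\frac Ym\le\delta(R+D^*)+\Big(1-\frac\delta2\Big)L+\frac{\delta^2}{1+\delta}\sum_i\Gamma_i.$$
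The second bound follows from $\sum_i\Gamma_i\le L$. $\square$

The two bounds of Lemma 7 give the two parts of our second theorem.

**Theorem 2.** *For independent processing times with arbitrary finitely supported distributions, the Gittins policy is $1.978$-competitive on any number of identical machines. It is also $3/2$-competitive on one machine and $\big(1+1/(1+\ln\frac m{m-1})\big)$-competitive on $m\ge2$ machines.*

*Proof.* For the first statement, we choose $\varepsilon=\frac34$ and $\delta=\frac15$. Then $\kappa=\frac34e^{1/3}<1.047$. Inequality (12) and the second bound of Lemma 7 give
$$R+L+D\le\Big(\frac74+\frac\kappa5\Big)R+\Big(1+\frac{14}{15}\kappa\Big)L+\frac65\kappa D^*\le1.960\,R+1.978\,L+1.257\,D^*.$$

For the second statement, we choose $\varepsilon=\frac12$ if $m=1$, and $\varepsilon=1/(1+\ln\frac m{m-1})\in(\frac12,1)$ otherwise. In both cases, $\kappa\frac{m-1}m\le\varepsilon$ and $\kappa<1+\varepsilon$. Inequality (12) and the first bound of Lemma 7 give $R+L+D\le(1+\varepsilon)(R+L+D^*)$. $\square$

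## 4 Lower Bound

We return to known processing times. As in the single machine examples of [6, 9, 19], we submit small jobs whose ratios follow the Smith ratio of a long job. As in the lower bound for SRPT [2], they arrive in batches that occupy all machines, although some machines could have been left to the long jobs.

**Theorem 3.** *For every tie-breaking rule, the competitive ratio of WSRPT exceeds $1.28$ for every $m\ge2$. It exceeds $1.3$ for all sufficiently large $m$.*

*Proof.* Choose an integer $k$ with $1\le k<m$, a time $T\in(0,1]$, and a large integer $q$. Let $\alpha=k/m$ and $\Delta=T/q$. The instance has the following jobs.

- At time 0, we submit $k$ long jobs with processing time and weight 1.
- At each time $l\Delta$ with $l=0,\dots,q-1$, we submit $m$ small jobs. Each has processing time $(1-\alpha)\Delta$ and initial Smith ratio $1/(1-\alpha(l+1)\Delta)$.

By induction, the long jobs have Smith ratio $1/(1-\alpha l\Delta)$ at time $l\Delta$. This is strictly below the ratio of the new batch. WSRPT therefore runs the batch on all machines for time $(1-\alpha)\Delta$, and then runs the long jobs for time $\alpha\Delta$. The long jobs complete at time $1+(1-\alpha)T$.

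Another schedule reserves $k$ machines for the long jobs and completes them at time 1. Each batch has total length $(m-k)\Delta$ and consists of jobs shorter than $\Delta$. By the wrap-around rule [8], it fits on the other $m-k$ machines within its interval of length $\Delta$.

In both schedules, every small job completes within time $\Delta$ of its submission. For $q\to\infty$, the cost of the small jobs in either schedule thus tends to $m(1-\alpha)\int_0^T\frac{t}{1-\alpha t}\,dt$. The long jobs cost $m\alpha$ in the second schedule and $m\alpha(1-\alpha)T$ more under WSRPT. Hence the competitive ratio is at least $1+1/Q(\alpha,T)$, where

$$Q(\alpha,T)=\frac1{(1-\alpha)T}+\frac1T\int_0^T\Big(\frac t\alpha+\frac{t^2}{1-\alpha t}\Big)dt=\frac1{(1-\alpha)T}-\frac{\alpha T+\ln(1-\alpha T)}{\alpha^3T}.$$

The first expression shows that $Q$ is convex in $\alpha$. For $m\ge2$, the choice $k=\lceil m/3\rceil$ gives $\alpha\in[\frac13,\frac12]$. We have $Q(\frac13,0.9)<3.37$ and $Q(\frac12,0.9)<3.54$. The competitive ratio therefore exceeds $1+1/3.54>1.28$.

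Finally, $Q(0.36,\frac56)<3.3328<\frac{10}3$. By continuity, the choice $k=\lceil0.36\,m\rceil$ gives a ratio above 1.3 for all sufficiently large $m$. $\square$
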